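# The Hubbard–Oberste-Vorth theorem for all polynomials without critical points on the Julia set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hubbard and Oberste-Vorth identified the sets $J^-$ and $J^+$ of a Hénon map near a hyperbolic polynomial with a projective and an inductive limit. We extend their theorem to every polynomial, of any degree, with no critical point on its Julia set, and we determine exactly which nearby Hénon maps satisfy it. We also prove that the hypothesis is necessary among geometrically finite polynomials.

## 1. Introduction

For a polynomial $q$ of degree at least 2 and $a\ne0$, let
$$H_{q,a}(x,y)=(q(x)-ay,\;x).$$
Let $K^\pm$ be the sets of points with bounded forward, respectively backward, orbit. Put $J^\pm=\partial K^\pm$ and $J=J^+\cap J^-$.

Let $p$ be a polynomial of degree $d\ge2$ with Julia set $J_p$. Its projective limit $\hat{\mathbb C}_p$ is the space of *histories* $\hat z=(z_0,z_{-1},\dots)$, where $p(z_{-m-1})=z_{-m}$. It carries the homeomorphism $\hat p$ induced by $p$. The histories in $J_p$ form the subset $\hat J_p$.

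Suppose that $J_p$ contains no critical point. Fix $R$ with $J_p\subset\mathbb D_R$ and a sufficiently small $\alpha\ne0$. Then
$$f_p(z,w)=\bigl(p(z),\;z+\alpha w/p'(z)\bigr)$$
is an open embedding of $J_p\times\mathbb D_R$ into itself. Its inductive limit $\check{\mathbb C}_p$ carries a homeomorphism $\check p$. The discs $\{z\}\times\mathbb D_R$ fit together into Riemann surfaces, called *leaves*. We embed $\hat J_p$ in $\check{\mathbb C}_p$ by sending $\hat z$ to the point $\bigcap_m f_p^m(\{z_{-m}\}\times\mathbb D_R)$.

### Previous results

Hubbard and Oberste-Vorth [HO, Theorem 1.4] proved that if $p$ is **hyperbolic** and $a\neq0$ is small, then $H_{p,a}$ is conjugate to $\hat p$ on $J^-$ and to $\check p$ on $J^+$, compatibly on $\hat J_p$. See also Fornæss and Sibony [FS]. Ishii and Smillie [IS] gave explicit ranges of $a$ for the conjugacy on $J$ in several hyperbolic cases.

The strongest extension beyond hyperbolicity that I know of is due to Radu and Tanase [RT1]. They treat **quadratic** polynomials with a parabolic **fixed point**, perturbed so as to keep its multiplier, and obtain the models for $J$ and $J^+$. They do not obtain a model for $J^-$. In [RT2] they treat nearby hyperbolic maps. Lyubich and Peters [LP] describe the Fatou set of substantially dissipative Hénon maps with a dominated splitting, and prove that saddles are dense in $J$. Their theorem does not give conjugacies to these models.

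### New results

Let $Z$ be the finite set of parabolic periodic points of $p$. Fix $n\ge1$ such that $p^n(\beta)=\beta$ and $(p^n)'(\beta)=1$ for all $\beta\in Z$. Let $\mathcal P_d$ be the space of polynomials of degree $d$.

**Theorem A.** *Suppose that $p$ has no critical point in $J_p$. There is a neighbourhood $\mathcal V$ of $(p,0)$ in $\mathcal P_d\times\mathbb C$ such that, for $(q,a)\in\mathcal V$ with $a\ne0$, the following are equivalent for $H=H_{q,a}$.*

1. *$H^n$ and $p^n$ have the same number of distinct fixed points.*
2. *There is a homeomorphism $\Phi_-:\hat{\mathbb C}_p\to J^-$ conjugating $\hat p$ to $H$.*
3. *There are homeomorphisms $\Phi_-:\hat{\mathbb C}_p\to J^-$ and $\Phi_+:\check{\mathbb C}_p\to J^+$ conjugating $\hat p$ and $\check p$ to $H$. They agree on $\hat J_p$ and map it onto $J$. The map $\Phi_+$ sends the leaves onto immersed holomorphic curves, uniformly quasiconformally.*

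*Moreover, there is a holomorphic family $q_a\in\mathcal P_d$ with $q_0=p$ such that $H_{q_a,a}$ satisfies these conditions for every small $a\ne0$.*

Theorem A covers every polynomial for which $f_p$ is defined. There may be several parabolic cycles, of any periods and multiplicities, and $J_p$ may be disconnected. The statement about $J^-$ is new even for $z^2+1/4$.

For hyperbolic $p$, condition (1) is automatic. We then recover the theorem of [HO], together with the quasiconformality suggested in its Remark 6.9. In general one must move $p$: for $p=z^2+1/4$, the map $H_{p,a}$ has two fixed points and so violates (1). An explicit family satisfying (1) is $q_a(x)=(1+a)x+x^d$.

The space $\hat{\mathbb C}_p$ is defined for every $p$. The next theorem, which is not perturbative, limits any further extension.

**Theorem B.** *Suppose that some critical point of $p$ is eventually mapped to a repelling or parabolic periodic point. Then no Hénon map $H_{q,a}$ with $0<|a|<1$ is topologically conjugate on $J^-$ to $\hat p$.*

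A polynomial is *geometrically finite* if each critical point in its Julia set has a finite orbit. These orbits then end in repelling or parabolic cycles, so the two theorems give a classification.

**Corollary C.** *For geometrically finite $p$, the system $(\hat{\mathbb C}_p,\hat p)$ is conjugate to $(J^-,H_{q,a})$ for some $q$ and some $0<|a|<1$ if and only if $J_p$ contains no critical point.*

I do not know whether Corollary C holds for all polynomials.

The proof of Theorem A needs no expanding metric. We treat the vertical coordinate and the parameters together as the base of one holomorphic motion. We build this motion on the attracting petals and pull it back, in the spirit of [MSS]. The $\lambda$-lemma then supplies continuity on the Julia set. Holomorphic motions were used for related purposes in [BV, LP].

## 2. Tools

We use standard one-variable dynamics as in [Mil]. In particular, if $J_p$ contains no critical point, every Fatou point is attracted to $\infty$, to an attracting cycle or to a parabolic cycle. A Hénon map has infinitely many saddle periodic points [BLS2], and $J^-=K^-$ when $0<|a|<1$ [FM].

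Let $B$ be a connected complex manifold with base point $\tau_0$. A *holomorphic motion* of $A\subset\mathbb C$ is a map $h:A\times B\to\mathbb C$, written $h(z;\tau)=h_\tau(z)$, which is injective in $z$, holomorphic in $\tau$, and the identity at $\tau_0$. We use two theorems.

* **The $\lambda$-lemma** [MSS]. A motion of $A$ extends to a jointly continuous motion of $\overline A$. If $\overline A=\mathbb C$, then $(z,\tau)\mapsto(h_\tau(z),\tau)$ is a homeomorphism of $\mathbb C\times B$.
* **Local extension** ([BR]; [Mit] for bases of any dimension). Over a smaller neighbourhood of $\tau_0$, a motion of $A$ extends to a motion of $\mathbb C$.

We also need a standard form of the strong stable manifold theorem. We use the maximum norm on $\mathbb C^2$.

**Lemma 1.** *Let $T(X,Y)=(\nu X,\mu Y)+\mathcal R(X,Y)$ be holomorphic on $\mathbb D_{3\rho}^2$, not necessarily invertible. Assume $|\nu|\ge1$, $|\mu|\le1/10$ and $\operatorname{Lip}\mathcal R\le1/10$. If the forward orbit of $\eta$ stays in $\mathbb D_\rho^2$, then*
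$$W(\eta)=\Bigl\{\eta':\ \sup_{m\ge0}2^m\|T^m\eta'-T^m\eta\|<2\rho\Bigr\}$$
*is a holomorphic graph $X=\gamma_\eta(Y)$ over $|Y-Y(\eta)|<2\rho$. On this graph the supremum is at most $|Y(\eta')-Y(\eta)|$. The graph varies holomorphically in holomorphic families of such pairs $(T,\eta)$.*

*Proof.* The differences $\delta_m=T^m\eta'-T^m\eta$ satisfy
$$\delta X_m=\nu^{-1}(\delta X_{m+1}-\delta\mathcal R_{1,m}),\qquad \delta Y_{m+1}=\mu\,\delta Y_m+\delta\mathcal R_{2,m},$$
where $\delta\mathcal R_m=\mathcal R(T^m\eta+\delta_m)-\mathcal R(T^m\eta)$. Prescribe $\delta Y_0$ and use the norm $\sup 2^m\|\delta_m\|$. The right sides define a holomorphic $0.6$-contraction of every closed ball of radius $t$ with $|\delta Y_0|\le t<2\rho$. Its unique fixed point gives all the assertions. ∎

## 3. The parameter space

In §§3–5, $p$ has no critical point in $J_p$. The substitution $s=ay$ conjugates $H_{q,a}$ to
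$$F(x,s)=(q(x)-s,\;ax).$$
We work with $F$, also when $a=0$.

Choose $R_0>1$ such that $|q(x)|\ge3|x|$ for $|x|\ge R_0$ and all $q$ near $p$. Choose it also so that the critical orbits of $p$ miss the circle $|z|=2R_0$. We always take $|a|<1$. The region
$$\{|x|\ge R_0,\ |s|\le|x|\}\tag{1}$$
is forward invariant, and $|x|$ at least doubles at each step there. Along any orbit, $q(x_m)=x_{m+1}+ax_{m-1}$. Consequently
$$\limsup|x_m|\le R_0\quad\text{along each bounded forward or backward orbit,}\tag{2}$$
and $\sup|x_m|\le R_0$ along each bounded full orbit.

For $\beta\in Z$, let $k+1=k(\beta)+1$ be its multiplicity as a root of $p^n(x)-x$. This number is constant along cycles. For germs at $Z$, write $\equiv$ for equality modulo $(x-\beta)^{k+1}$ at each $\beta$. Let $\mathcal O$ be the finite-dimensional space of germs of functions at $Z$ modulo $\equiv$. Thus $p^n\equiv\mathrm{id}$.

Let $p^{-1}$ denote the local inverse that preserves $Z$. Define
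$$\Lambda=\{(q,a,\phi)\in\mathcal P_d\times\mathbb C\times\mathcal O:\ \phi\circ p\equiv q\circ\phi-a\,\phi\circ p^{-1}\},\qquad\lambda_0=(p,0,\mathrm{id}).$$
The defining equation says that
$$F\circ\iota\equiv\iota\circ p,\qquad\text{where }\iota=(\phi,\ a\,\phi\circ p^{-1}).\tag{3}$$
If $Z=\emptyset$, then $\Lambda=\mathcal P_d\times\mathbb C$.

We use the following averaging twice. Let $g$ be a germ at $Z$ with $g|_Z=p|_Z$ and $g^n\equiv\mathrm{id}$. Near $\beta\in Z$, the function
$$u_g(x)=\frac1n\sum_{i=0}^{n-1}\frac{g^i(x)-g^i(\beta)}{(g^i)'(\beta)}$$
is a local coordinate, and
$$u_g\circ g\equiv g'(\beta)\,u_g.\tag{4}$$

**Lemma 2.** *Near $\lambda_0$, the set $\Lambda$ is a complex manifold and $a:\Lambda\to\mathbb C$ is a submersion.*

*Proof.* We use Thurston's contraction argument, as extended to multiple poles by Epstein [E]. By the implicit function theorem, it suffices to show that the linear map
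$$(\dot q,\dot\phi)\longmapsto\dot\phi\circ p-p'\dot\phi-\dot q,\qquad\deg\dot q\le d,$$
is onto $\mathcal O$. Every linear functional on $\mathcal O$ has the form
$$g\longmapsto\sum_{\beta\in Z}\operatorname{Res}_\beta\,(\omega g/p'),$$
where $\omega$ is rational, vanishes at $\infty$, and has poles only in $Z$, of order at most $k+1$. Suppose that this functional annihilates the image. We show that $\omega=0$.

Taking $\dot q=p'$ and $\dot q=xp'$ gives $\omega=O(x^{-3})$ at infinity. For $\deg g\le d-2$, the residue theorem now shows that the residues of $\omega g/p'$ at the critical points sum to zero. These $g$ represent all classes modulo $p'$. Hence $\omega/p'$ is holomorphic at the critical points.

Put
$$p_*\omega(w)=\sum_{p(x)=w}\frac{\omega(x)}{p'(x)^2}.$$
Then $p_*\omega\,dw$ is the trace of the 1-form $(\omega/p')\,dx$. So $p_*\omega$ has poles only in $Z$, of order at most $k+1$, and it vanishes at infinity. Testing against $\dot\phi$ and changing variables gives $\sum_Z\operatorname{Res}\bigl((p_*\omega-\omega)\dot\phi\bigr)=0$ for all $\dot\phi$. Therefore $p_*\omega=\omega$.

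Parabolic multipliers have modulus one. By (4), we can therefore rescale the $u_p$ to coordinates $u$ with $|u\circ p|=|u|(1+O(|u|^k))$. Let $D_\varepsilon$ be the union of the discs $\{|u|<\varepsilon\}$. Near $\beta$, the set $D_\varepsilon\setminus p^{-1}(D_\varepsilon)$ has area $O(\varepsilon^{k+2})$, and $|\omega|=O(\varepsilon^{-k-1})$ on it. Changing variables in the area integral gives
$$\int_{\mathbb C\setminus D_\varepsilon}\Bigl(\sum_{p(x)=w}\frac{|\omega(x)|}{|p'(x)|^2}-|\omega(w)|\Bigr)\le\int_{D_\varepsilon\setminus p^{-1}(D_\varepsilon)}|\omega|=O(\varepsilon).$$
The integrand on the left is nonnegative by the triangle inequality, so it vanishes identically.

If $\omega\ne0$, it follows that the rational function $\omega/\bigl((p')^2\,\omega\circ p\bigr)$ is real-valued. It is therefore a nonzero constant. Hence every preimage of a pole of $\omega$ is a pole. This is impossible, because a point of $Z$ has $d\ge2$ distinct preimages and only one of them lies in $Z$. ∎

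**Lemma 3.** *Every $(q,a,\phi)\in\Lambda$ near $\lambda_0$ satisfies $\#\operatorname{Fix}F^n=\#\operatorname{Fix}p^n$. Conversely, every $(q,a)$ near $(p,0)$ satisfying this equality lifts to a point of $\Lambda$, which tends to $\lambda_0$ as $(q,a)\to(p,0)$.*

*Proof.* By (2), all fixed points of $F^n$ are near points $(z,0)$ with $p^n(z)=z$. Near such a point, the implicit function theorem solves the second equation of $F^n(x,s)=(x,s)$ as $s=\sigma(x)$. The first equation becomes $\mathcal E(x)=0$, with $\mathcal E$ close to $p^n(x)-x$. By Rouché's theorem, the two counts agree exactly when $\mathcal E$ has a single root $\beta'$, of multiplicity $k+1$, near each $\beta\in Z$.

A pair of germs $j=(j_1,j_2)$ with values near $Z\times\{0\}$ satisfies
$$F^n\circ j\equiv j\iff j_2\equiv\sigma\circ j_1\ \text{ and }\ \mathcal E\circ j_1\equiv0.\tag{5}$$
For a point of $\Lambda$, (3) gives $F^n\circ\iota\equiv\iota$, so $\mathcal E\circ\phi\equiv0$. Since $\phi'(\beta)\ne0$, the first assertion follows.

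For the converse, put $j_1(x)=x+\beta'-\beta$ near $\beta$, and $j_2=\sigma\circ j_1$. Then $j$ satisfies (5), and hence so does $F\circ j$. Thus $F\circ j\equiv j\circ g$ for a germ $g$ close to $p$, with $g|_Z=p|_Z$ and $g^n\equiv\mathrm{id}$.

The multipliers of $g$ and $p$ along each cycle are nearby $n$-th roots of unity, so they are equal. We can therefore choose constants $b_\beta$ close to 1 with $b_{p(\beta)}p'(\beta)=g'(\beta)b_\beta$. Define $\theta=u_g^{-1}\circ(b_\beta u_p)$ near $\beta$. By (4), $\theta\circ p\equiv g\circ\theta$. So $\iota=j\circ\theta$ satisfies $F\circ\iota\equiv\iota\circ p$. Its first component $\phi$ is close to the identity, and $(q,a,\phi)\in\Lambda$. ∎

For $\beta\in Z$ and $\lambda\in\Lambda$, write $\beta_\lambda=\iota(\beta)$.

## 4. An invariant holomorphic motion

Write $\tau=(s,\lambda)$ and $\tau_0=(0,\lambda_0)$. Fix $R_1>3R_0$ such that
$$|p(x)|>3+\max_{|z|\le2R_0}|p(z)|\qquad\text{for }|x|\ge R_1.$$
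A *box* is a set $B=\mathbb D_r\times\Lambda'$, where $\Lambda'$ is a coordinate ball about $\lambda_0$ on which $|a|R_1<r/8$. Boxes form a neighbourhood basis of $\tau_0$. We shall shrink the box finitely many times.

A motion $h$ over a box is *invariant at $z$* if $|h(z;\cdot)|<R_1$ and $x=h(z;s,\lambda)$ solves
$$q(x)-s=h(p(z);ax,\lambda).\tag{6}$$
This says that $F$ maps the graph $x=h(z;s,\lambda)$ into the graph belonging to $p(z)$.

### 4.1 The petals

**Lemma 4.** *There are a compact set $Q\supset Z$ with $p(Q)\subset Q$, a motion of $Q$ invariant at every point, and disjoint open sets $\mathcal U_\beta$ $(\beta\in Z)$ in $(x,s,\lambda)$-space, with the following properties.*

* *$F^{nm}\to\beta_\lambda$ uniformly on $\mathcal U_\beta$.*
* *The graphs of the points of $Q\setminus Z$ lie in $\bigcup\mathcal U_\beta$, and the graph of $\beta\in Z$ contains $\beta_\lambda$.*
* *Every $p$-orbit in a parabolic basin enters $\operatorname{int}Q$, which is disjoint from $Z$.*
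* *$Q$ contains no critical point, and no critical orbit meets $\partial Q$.*

*Proof.* **Normal form.** We follow Ueda and Hakim [U, Ha]; see also [RT1, §3]. All objects below depend holomorphically on $\lambda$, and all estimates are uniform near $\lambda_0$.

Let $T=F^n$. By (3), its eigenvalues at $\beta_\lambda$ are $1$ and $a^n$. Lemma 1 gives a local strong stable curve. At $\lambda_0$ this curve is $p(x)-s=p(\beta)$, so it is locally a graph $x=\gamma(s,\lambda)$. In the coordinates $u=x-\gamma(s,\lambda)$ and $v=s-s(\beta_\lambda)$,
$$T(u,v)=\Bigl(\sum_{j\ge1}A_j(v)u^j,\ \mu(v)+O(u)\Bigr),\qquad A_1(0)=1,\quad|\mu(v)|\le|v|/4.$$

Replacing $u$ by $u\prod_{i\ge0}A_1(\mu^{\circ i}(v))$ makes $A_1=1$. Next, for $j=2,\dots,2k+1$ in turn, replace $u$ by
$$u+u^j\sum_{i\ge0}\bigl(A_j(\mu^{\circ i}(v))-A_j(0)\bigr).$$
This makes $A_j$ constant. The product and the sums converge geometrically. These changes are trivial on $v=0$, so we still have $u=x-\beta$ at $\tau_0$. We obtain
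$$u\circ T=f(u)+O(u^{2k+2})$$
for a polynomial $f$. Since $T\circ\iota\equiv\iota$ and $u\circ\iota$ is a local coordinate, $f(u)=u+bu^{k+1}+\cdots$. At $\lambda_0$, $b$ is the corresponding coefficient of $p^n$. Hence $b\ne0$ near $\lambda_0$.

**A Fatou function for $T$.** Put $w=-1/(kbu^k)$, so that $w\circ T=w+1+O(u)$. For small $r_0$ and large $M$, let
$$\mathcal U_\beta=\{\operatorname{Re}w>M,\ |\arg w|<\pi/3,\ |v|<r_0\},$$
with $\lambda$ near $\lambda_0$. The map $T$ sends each of the $k$ components of $\mathcal U_\beta$ into itself, and $\operatorname{Re}w\circ T^m\ge M+m/2$. Thus $u\circ T^m=O(m^{-1/k})$, and $T^m\to\beta_\lambda$ uniformly.

We have $f(u)^{-j}-u^{-j}=-jbu^{k-j}+\cdots$ and $\log(f(u)/u)=bu^k+\cdots$. Solving a triangular linear system therefore gives
$$\varphi=w+\sum_{j=1}^{k-1}c_ju^{-j}+c_0\log u\qquad\text{with}\qquad\varphi\circ T=\varphi+1+O(u^{k+1}).$$
Here a branch of the logarithm is fixed on each component. The errors are summable along orbits. So $\Psi_1=\lim(\varphi\circ T^m-m)$ exists, $\Psi_1\circ T=\Psi_1+1$, and $\Psi_1/w\to1$ uniformly as $w\to\infty$.

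**A Fatou function for $F$.** The map $F$ sends strong stable curves into strong stable curves. Thus $(u\circ F)/u$ is holomorphic, and its value at $(\beta,\tau_0)$ is $p'(\beta)$. Comparing coefficients in $p^n\circ p=p\circ p^n$ gives $b(p(\beta))\,p'(\beta)^k=b(\beta)$ at $\lambda_0$. Hence $(w\circ F)/w$ is holomorphic and equals 1 at $(\beta,\tau_0)$.

For a small box $B$ and large $M'$, let $\mathcal U'$ be the union over $Z$ of the sets
$$\{\operatorname{Re}w>M',\ |\arg w|<\pi/4,\ \tau\in B\}.$$
Then $F^i(\mathcal U')\subset\bigcup\mathcal U_\beta$ for $0\le i\le n$. On $\mathcal U'$ define $\Psi=\sum_{i=0}^{n-1}\Psi_1\circ F^i$. It satisfies $\Psi\circ F=\Psi+1$ wherever both sides are defined, and we may assume that
$$\Bigl|\frac{\Psi}{nw}-1\Bigr|<\frac1{100},\qquad\Bigl|\frac{w\circ F}{w}-1\Bigr|<\frac1{100}.\tag{7}$$

**The motion.** Let $\Sigma=\{\operatorname{Re}\zeta\ge M'',\ |\arg\zeta|\le\vartheta\}$, where $M''>2nM'$ is large and $\pi/16<\vartheta<\pi/8$. Fix $\zeta\in\Sigma$, $\tau\in B$ and a component of $\mathcal U'$. By (7), every solution of $\Psi=\zeta$ lies in the disc $|nw-\zeta|<|\zeta|/10$. By Rouché's theorem there is exactly one.

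The components of these level sets are therefore disjoint holomorphic graphs over $B$. By (7), $F$ sends each of them into $\mathcal U'$, and so into a graph of level $\zeta+1$. Add the graphs $u=0$, and let $Q$ be the set of values of all these graphs at $\tau_0$. This defines an invariant motion of $Q$.

Along an orbit in a parabolic basin, $w\to\infty$ and $\arg w\to0$, so the orbit enters $\operatorname{int}Q$. The critical orbits are countable and miss $Z$. They therefore miss $\partial Q$ once $M''$ and $\vartheta$ avoid countably many values. ∎

### 4.2 Globalization

**Proposition 5.** *There are an open set $C\subset\mathbb C$ and a motion $h$ of $\mathbb C$ over a box with the following properties.*

* *$C$ is the union of $\{|z|>2R_0\}$ and finitely many discs. The closures of these sets are disjoint and lie in the Fatou set. All attracting periodic points lie in $C$.*
* *$h$ extends the motion of Lemma 4 and is invariant at every point of $N=\mathbb C\setminus C$.*

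*Proof.* We begin with two observations.

**Local pull-back.** Let $A\subset\overline{\mathbb D}_{2R_0}$ be compact and free of critical points, and let $h$ be a motion of $p(A)$. Choose a small $\kappa$ such that $p$ is injective on each disc of radius $3\kappa$ centred in $A$. Over a smaller box, Rouché's theorem gives, for each $z\in A$, a unique solution $x=\tilde h(z;\tau)$ of (6) with $|x-z|<\kappa$. It is holomorphic in $\tau$.

If $\tilde h(z;\tau)=\tilde h(z';\tau)$, then (6) gives $p(z)=p(z')$. Since $|z-z'|<2\kappa$, we get $z=z'$. So $\tilde h$ is a motion of $A$. By uniqueness, it agrees with $h$ wherever $h$ was already defined and invariant.

**Separation.** Let $h$ be a motion of $\mathbb C$, and let $A$ be closed. Let $x(\tau)$ be continuous, with $x(\tau_0)\notin A$ and $x(\tau)\notin h_\tau(\partial A)$ for all $\tau$. Then $x(\tau)\notin h_\tau(A)$ for all $\tau$, because $h_\tau^{-1}(x(\tau))$ is continuous and the box is connected.

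**Step 1: the initial motion.** Let $C_0$ consist of $\{|z|>2R_0\}$ and small discs about the attracting periodic points. Choose them so that $p(\overline{C_0})\subset C_0$ and the critical orbits miss $\partial C_0$. Put
$$P_0=\overline{C_0}\cup Q,\qquad P_j=p^{-j}(P_0).$$
These closed sets increase, and their interiors exhaust the Fatou set.

The compact sets $p(\partial C_0)$, $\partial C_0$ and $Q$ are disjoint. Give them, respectively, the constant motion, its local pull-back, and the motion of Lemma 4. Over a small box these form one motion. Extend it to a motion $h_0$ of $\mathbb C$. It is invariant on $P_0\setminus C_0$.

**Step 2: passing the critical points.** Each critical point outside $C_0$ lies in $\operatorname{int}P_j\setminus P_{j-1}$ for some $j\ge1$. Surround it by a small disc whose closure lies in that set, keeping all these closures disjoint. Let $C_j$ be the union of $C_0$ and the discs of levels at most $j$.

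Suppose that $h_j$ is a motion of $\mathbb C$ invariant on $P_j\setminus C_j$. Pull it back to the compact set $P_{j+1}\setminus C_{j+1}$, which contains no critical point. The pull-back agrees with $h_j$ on $P_j\setminus C_j$, and in particular on $\partial C_j$. By separation, it combines with $h_j|_{C_j}$ to form a motion. Extend this to a motion $h_{j+1}$ of $\mathbb C$. Then $h_{j+1}=h_j$ on $P_j$, so $h_{j+1}$ is invariant on $P_{j+1}\setminus C_{j+1}$.

Stop at an index $j$ for which $\operatorname{int}P_j$ contains the full preimage under $p$ of the set of critical values. Write $P=P_j$, $C=C_j$ and $h=h_j$.

**Step 3: infinitely many pull-backs over one box.** Let $L=\overline{\mathbb C\setminus P}$. Since $p(P)\subset P$, we have $L\subset p(L)$. The compact set $p(L)$ contains no critical value. Let $V$ be a small compact neighbourhood of it that contains no critical value. Shrink the box so that:

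* $h_\tau(p(L))\subset V$ for all $\tau$;
* for **every** holomorphic $\eta:B\to V$, the equation $q(x)-s=\eta(ax,\lambda)$ has exactly $d$ roots in $|x|<R_1$, all simple.

To see that the second condition can be met, note first that Rouché's theorem on $|x|=R_1$ gives the number of roots. At a root, $p(x)$ is close to $V$, so $|q'(x)|$ has a positive lower bound independent of $\eta$. Cauchy's estimate gives $|\partial_x\eta(ax,\lambda)|\le2|a|\max_V|z|/r$. This is as small as we wish if we shrink $\Lambda'$ after fixing $r$. Since $B$ is simply connected, the roots form $d$ disjoint holomorphic graphs over $B$.

Keep this box fixed. We extend $h|_P$ inductively to a motion $h^*$ of $p^{-m}(P)$, invariant outside $C$. Suppose this has been done for $m$, and let $z\in p^{-m-1}(P)\cap L$.

The function $\eta=h^*(p(z);\cdot)$ takes values in $V$. If $p(z)\in P$, this is the first condition above. Otherwise its values lie in
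$$\mathbb C\setminus h_\tau(P)\subset h_\tau(L)\subset h_\tau(p(L))\subset V.$$
Let $h^*(z;\cdot)$ be the corresponding root with value $z$ at $\tau_0$. This agrees with any earlier definition, in particular on $\partial P$.

If two of these graphs meet, equation (6) shows that their base points have the same image under $p$. Simplicity of the roots then shows that the base points coincide. In particular, the graphs with $z\notin P$ avoid the graphs of $\partial P$. By separation, they avoid all graphs of $P$. This completes the induction.

The set $\bigcup_mp^{-m}(P)$ contains the Fatou set, so it is dense. The $\lambda$-lemma extends $h^*$ to $\mathbb C$, and (6) holds on $N$ by continuity. This is the required motion. ∎

## 5. Proof of Theorem A

Clearly (3) implies (2). All periodic points of $H$ lie in $K^-=J^-$, and the fixed points of $\hat p^n$ correspond bijectively to those of $p^n$. So (2) implies (1). Lemmas 2 and 3 provide the family $q_a$. By Lemma 3, it remains to prove (3) for $\lambda\in\Lambda$ near $\lambda_0$ with $a\ne0$.

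Take the motion of Proposition 5 over a small box. Put $\rho=r/3$, $D=\mathbb D_\rho$ and
$$\Theta(z,s)=(h(z;s,\lambda),s).$$
This is a homeomorphism of $\mathbb C\times D$. For $z\in N$, invariance says that
$$F\circ\Theta(z,s)=\Theta(p(z),g_z(s)),\qquad g_z(s)=a\,h(z;s,\lambda).\tag{8}$$
We have $|g_z|\le r/8$ on $\mathbb D_r$. Hence $g_z(D)\Subset D$ and $|g_z'|\le1/4$ on $D$.

Let $\mathcal A\subset\mathbb C$ be the set of attracting periodic points of $p$. Each $\beta\in\mathcal A$ continues to an attracting periodic point $\beta_\lambda\in\Theta(C\times D)$ of $F$.

**Lemma 6.** *If the box is small, each component $C'$ of $C$ satisfies one of the following.*

* *$p^m\to\infty$ uniformly on $C'$, and $F^m\to\infty$ uniformly on $\Theta(C'\times D)$.*
* *For some $\beta\in\mathcal A\cup Z$, we have $p^m-p^m(\beta)\to0$ uniformly on $C'$, and $F^m-F^m(\beta_\lambda)\to0$ uniformly on $\Theta(C'\times D)$.*

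*Proof.* For the unbounded component, $\Theta(C'\times D)$ lies in the region (1). For a bounded component, some iterate of $F_{\lambda_0}$ sends the compact set $\overline{C'}\times\{0\}$ into the interior of the region (1), into a contracting neighbourhood of an attracting periodic point, or into some $\mathcal U_\beta$. By continuity, the same iterate of $F$ sends $\Theta(C'\times D)$ there. ∎

### 5.1 The conjugacy on $J^-$

Let
$$\hat N=\{\hat z:z_{-m}\in N\text{ for all }m\ge1\},\qquad\mathcal M=\{\xi:F^{-m}\xi\in\Theta(N\times D)\text{ for all }m\ge1\}.$$
The set $\hat N$ is compact, and $\mathcal M\subset K^-$. On $\hat N$ define
$$\Phi_-(\hat z)=\Theta\Bigl(z_0,\ \lim_{m\to\infty}g_{z_{-1}}\circ\cdots\circ g_{z_{-m}}(0)\Bigr).$$
The limit is uniform. By (8), this is a continuous bijection $\hat N\to\mathcal M$ conjugating $\hat p^{-1}$ to $F^{-1}$. Its inverse records the first coordinates of the points $\Theta^{-1}F^{-m}\xi$. It extends equivariantly to a bijection between the increasing unions $\bigcup_m\hat p^m\hat N$ and $\bigcup_mF^m\mathcal M$.

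A history outside the first union visits $C$ at arbitrarily negative times. By Lemma 6, it is the periodic history $\hat\beta$ of some $\beta\in\mathcal A\cup Z$. Since $Z\cap C=\emptyset$, we have $\beta\in\mathcal A$.

By (2), the backward orbit of any point of $K^-$ eventually stays in $\mathbb C\times D$. Also $\beta_\lambda\in\Theta(\{\beta\}\times D)$ for $\beta\in Z$. The same argument therefore shows that the points of $K^-$ outside the second union are exactly the $\beta_\lambda$ with $\beta\in\mathcal A$. Setting $\Phi_-(\hat\beta)=\beta_\lambda$ for these $\beta$ gives an equivariant bijection
$$\Phi_-:\hat{\mathbb C}_p\to K^-=J^-.$$
The formula $\Phi_-(\hat\beta)=\beta_\lambda$ also holds for $\beta\in Z$.

Extend $\Phi_-$ to the one-point compactifications by $\infty\mapsto\infty$. To prove continuity, take a convergent sequence $\hat z^i$. Since $\mathcal A$ is finite, we may assume that all its terms lie in the first union. Let $m_i\ge0$ be minimal with $\hat z^i\in\hat p^{m_i}\hat N$. Passing to subsequences leaves two cases.

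* The $m_i$ all equal some $m$. Then we use the continuity of $\Phi_-$ on the compact set $\hat p^m\hat N$.
* The $m_i$ tend to infinity. By minimality, $z^i_{-m_i}\in C$. We may assume that these points lie in one component $C'$, and that the $m_i$ are congruent modulo all periods in $\mathcal A\cup Z$. Now $\Phi_-(\hat z^i)\in F^{m_i}\Theta(C'\times D)$. By Lemma 6, either both sequences tend to infinity, or $\hat z^i\to\hat\beta$ and $\Phi_-(\hat z^i)\to\beta_\lambda$ for the same $\beta\in\mathcal A\cup Z$.

So the extension is a continuous bijection between compact Hausdorff spaces. Hence $\Phi_-$ is a homeomorphism.

### 5.2 The conjugacy on $J^+$

We first show that
$$J^+\cap(\mathbb C\times D)=\Theta(J_p\times D).\tag{9}$$
If $z$ is a Fatou point, apply (8) until its orbit enters $C\cup\operatorname{int}Q$. By Lemmas 4 and 6, $\Theta(z,s)$ escapes if $z$ escapes, and lies in $\operatorname{int}K^+$ otherwise. If $z\in J_p$, then $\Theta(z,s)\in K^+$ by (8). Since $z$ is a limit of escaping points, so is $\Theta(z,s)$. This proves (9).

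The set (9) is open in $J^+$ and forward invariant. By (2), every orbit in $J^+$ enters it. Thus $F|_{J^+}$ is the inductive limit of $(z,s)\mapsto(p(z),g_z(s))$ on $J_p\times D$. We must conjugate this skew product to $f_p$.

Call $G(z,w)=(p(z),g(z,w))$ *admissible* if it is continuous and injective on $J_p\times\mathbb D_2$, holomorphic in $w$, and satisfies $\sup|g|<1$.

**Lemma 7.** *Let $G_t$, $0\le t\le1$, be admissible, with $g_t$ and $\partial_tg_t$ jointly continuous. Then $G_0$ and $G_1$ are conjugate on $J_p\times\mathbb D$ by a homeomorphism that preserves each fibre and is uniformly quasiconformal on the fibres.*

*Proof.* Let $\mathcal X=J_p\times\overline{\mathbb D}$. Choose a smooth function $\chi$ with compact support in $\mathbb D_2$ and equal to 1 on $\overline{\mathbb D}$. Define a vertical vector field on $\mathcal X$ to be $\chi(w)\,\partial_tg_t(z,w)$ at the point $G_t(z,w)$, and zero elsewhere. Since $p:J_p\to J_p$ is a finite covering, this field and its fibre derivatives are continuous.

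Its time-one map $\psi_0$ is a homeomorphism of $\mathcal X$ that preserves each fibre. It is the identity on $J_p\times\partial\mathbb D$, and it is $K$-quasiconformal on all fibres for one $K$. For $|w|\le1$, the path $t\mapsto G_t(z,w)$ is an integral curve. Hence $\psi_0G_0=G_1$ on $\mathcal X$.

Define $\psi_{m+1}=G_1\psi_mG_0^{-1}$ on $G_0(\mathcal X)$, and $\psi_{m+1}=\psi_0$ elsewhere. The two formulas agree along the boundary curves, which are analytic. So each $\psi_m$ is a homeomorphism and is $K$-quasiconformal on fibres.

The maps $\psi_m$ and $\psi_{m+1}$ agree outside $G_0^{m+1}(\mathcal X)$. Both map each disc $G_0^{m+1}(\{z\}\times\overline{\mathbb D})$ onto $G_1^{m+1}(\{z\}\times\overline{\mathbb D})$. By the Schwarz–Pick lemma, these discs shrink at a uniform exponential rate. Thus the $\psi_m$ and their inverses converge uniformly. The limit $\psi$ is $K$-quasiconformal on fibres and satisfies $\psi G_0=G_1\psi$. ∎

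Rescale the fibres to the unit disc. Our skew product and $f_p$ then have the form $g=\epsilon\,\Gamma$, with
$$(\epsilon,\Gamma)=\bigl(a/\rho,\ h(z;\rho w,\lambda)\bigr)\qquad\text{and}\qquad(\epsilon,\Gamma)=\bigl(1/R,\ z+\alpha Rw/p'(z)\bigr),$$
respectively. Injectivity does not depend on $\epsilon\ne0$. We can therefore move both values of $\epsilon$, through admissible maps, to a common very small value.

Choose $\kappa>0$ such that distinct points of $J_p$ with the same image are at distance at least $2\kappa$. Consider the conditions
$$|\Gamma(z,w)-z|<\kappa,\qquad\operatorname{Re}\bigl(p'(z)\,\partial_w\Gamma(z,w)\bigr)>0\qquad\text{on }J_p\times\mathbb D_2.$$
They are convex in $\Gamma$. They imply injectivity of $G$: the second gives univalence on each fibre, and the first separates the images of different fibres.

At $\lambda_0$, equation (6) reads $p(h(z;s,\lambda_0))=p(z)+s$. Thus $\partial_sh(z;\tau_0)=1/p'(z)$. For a small box, both $h(z;\rho w,\lambda)$ and $z+\rho w/p'(z)$ therefore satisfy the two conditions. Join them linearly. Then move the coefficient $\rho$ to $\alpha R$ through small nonzero complex numbers, which also preserves injectivity.

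Applying Lemma 7 along these paths and passing to inductive limits gives $\Phi_+$. The maps $s\mapsto\Theta(z,s)$ and $F^{-1}$ are holomorphic, so the assertion about leaves follows.

Both $\Phi_-$ and $\Phi_+$ send $\hat z\in\hat J_p$ to the unique point $\xi$ with $F^{-m}\xi\in\Theta(\{z_{-m}\}\times D)$ for all $m\ge0$. Such points lie in $J$. Conversely, the full orbit of a point of $J$ lies in $\mathbb C\times D$, and hence in the set (9). So the common image of $\hat J_p$ is $J$. This proves Theorem A. ∎

## 6. Proof of Theorem B

Suppose that a conjugacy exists, and use it to identify $\hat{\mathbb C}_p$ with $J^-=K^-$. A history then lies in $K^+$ exactly when $z_0$ has bounded forward orbit. We shall find one stable curve tangent to a convergent sequence of unstable discs, and show that this is impossible.

### Set-up

Let $c\in J_p$ be the given critical point. Critical points in $J_p$ are not periodic. Replacing $c$ by an iterated preimage if necessary, we may thus assume that no strict iterated preimage of $c$ is critical.

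Since $H$ has infinitely many saddles, one of them is the periodic history $\hat\zeta$ of a repelling point $\zeta$ that lies on no forward critical orbit. Pass to iterates of $p$ and $H$. We may then assume that $\zeta$ is fixed, and that $\beta=p(c)$ is fixed with $|p'(\beta)|>1$ or $p'(\beta)=1$.

There are nonconstant backward orbits converging to $\hat\beta$, so $\hat\beta$ is not a sink. Since the Jacobian has modulus less than one, its eigenvalues satisfy $|\mu|<1\le|\nu|$. After passing to a further iterate, Lemma 1 applies to $H$ in affine coordinates $(X,Y)$ centred at $\hat\beta$. Take $\rho$ so small that $p$ is injective on the set of coordinates $z_0$ of points of $J^-\cap\mathbb D_{3\rho}^2$.

Call a pair of points *horizontal* if $|\delta Y|\le|\delta X|$. The image of a horizontal pair in $\mathbb D_{3\rho}^2$ is horizontal, because
$$|\delta X_1|\ge0.9\,|\delta X|,\qquad|\delta Y_1|\le0.2\,|\delta X|.\tag{10}$$

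**Unstable discs.** Let $g_0$ be the contracting inverse branch of $p$ on a small disc about $\zeta$. Backward orbits are dense in $J_p$, and those of $c$ and $\zeta$ pass through no further critical point. So some inverse branch $b$ of an iterate maps a small closed disc $\overline{D_c}$ about $c$ into the domain of $g_0$. Another such branch $b'$ maps a neighbourhood of $\zeta$ into that domain, passing first through a preimage of $\zeta$ other than $\zeta$.

For $z\in\overline{D_c}$, consider the history obtained by following $b$ and then $g_0$ forever. For large $i$, consider also the history obtained by following $b$, then $g_0^i$, then $b'$, and then $g_0$ forever.

Choose $\ell\ge1$ and $\varepsilon>0$ such that
$$|z_{-j}-\beta|<\varepsilon\ \text{ for }0\le j<\ell\quad\Longrightarrow\quad\hat z\in\mathbb D_{\rho/2}^2.\tag{11}$$
Apply $\hat p^{\ell}$ to the histories above, and call the results $\sigma(z)$ and $\sigma_i(z)$. These maps are continuous and injective, and $\sigma_i\to\sigma$ uniformly. Each image converges uniformly to the saddle $\hat\zeta$ in backward time, so it lies in an iterate of the local unstable manifold. By invariance of domain,
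$$\Delta=\sigma(D_c),\qquad\Delta_i=\sigma_i(D_c)$$
are smooth holomorphic discs. By construction, $\Delta_i\cap\Delta=\emptyset$.

Put $\xi=\sigma(c)=(X_0,Y_0)$. By (11), its forward orbit stays in $\mathbb D_{\rho/2}^2$, and it converges to $\hat\beta$. Shrink $D_c$ so that $c$ is its only point with $p^\ell(z)=\beta$.

### Step 1: $\Delta$ is tangent to $W(\xi)$ at $\xi$

Suppose not. We first note that some image of the tangent vector of $\Delta$ at $\xi$ satisfies $|dY|<|dX|$. Otherwise this vector contracts by a factor of at most $0.2$ at every step. It spans the tangent space together with the tangent to $W(\xi)$, so all vectors would decay like $O(2^{-m})$. This contradicts (10).

Thus there are $m_1$ and a smaller disc $D'\ni c$ such that all pairs in $\sigma'(D')$ are horizontal, where $\sigma'=H^{m_1}\sigma$.

Let $g$ be the local inverse of $p$ fixing $\beta$. Choose a closed disc $E\not\ni\beta$ such that all the sets $g^m(E)$, $m\ge0$, lie within $\varepsilon$ of $\beta$ and converge to it. In the parabolic case, take $E$ in a repelling petal.

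The map $p^{\ell+m_1}$ has local degree at least two at $c$. For large $m$, the map $g^m|_E$ therefore has two lifts $e_m^\pm:E\to D'$ under $p^{\ell+m_1}$. They have disjoint images and converge uniformly to $c$. By (11), for large $m$ the first $m$ iterates of $\sigma'e_m^\pm(E)$ stay in $\mathbb D_{\rho/2}^2$. By (10), all pairs in the union of the two disjoint sets $H^m\sigma'e_m^\pm(E)$ are horizontal. In particular, $X$ is injective on this union.

Both maps $H^m\sigma'e_m^\pm$ converge uniformly to the embedding
$$\hat e(z)=(z,g(z),g^2(z),\dots).$$
Pairs in $\hat e(E)$ are thus horizontal, so $X\circ\hat e$ is injective. Its restriction to $\partial E$ has winding number $\pm1$ about the image of the centre of $E$. For large $m$, both maps $X\circ H^m\sigma'e_m^\pm$ must then take that value. This contradicts the injectivity of $X$ on the union.

### Step 2: $\Delta_i$ meets $W(\xi)$ in at most one point near $\xi$

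By Step 1, we may shrink $D_c$ so that $Y\circ\sigma$ is injective on its closure. Take a small disc $\Omega$ about $Y_0$, of radius less than $\rho/2$, whose closure misses $Y\sigma(\partial D_c)$. For large $i$, the holomorphic map $Y|_{\Delta_i}$ is proper of degree one over $\Omega$, because $Y\sigma_i$ and $Y\sigma$ have the same boundary winding numbers. So over $\Omega$ the discs $\Delta$ and $\Delta_i$ are graphs $X=\delta(Y)$ and $X=\delta_i(Y)$, with $\delta_i\to\delta$ uniformly.

None of these graphs lies in $K^+$, because $c$ is a limit of escaping points. So none coincides with the graph $X=\gamma_\xi(Y)$ of $W(\xi)$.

Suppose that $\xi'=\sigma_i(z)\in W(\xi)$ with $Y(\xi')\in\Omega$. We claim that $z=c$. By Lemma 1, the orbit of $\xi'$ stays in $\mathbb D_\rho^2$ and converges to $\hat\beta$. Hence either $p^\ell(z)=\beta$, which gives $z=c$, or $\beta$ is parabolic and $z$ lies in its open basin.

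In the second case, some neighbourhood $U$ of $\xi'$ in $\Delta_i$ has all its forward iterates in $\mathbb D_\rho^2$. The function $\eta\mapsto\gamma_\eta(Y_0)$ is holomorphic on $U$. It equals $X_0$ at $\xi'$, since the relation $\eta'\in W(\eta)$ is symmetric. It is not constant, since otherwise $U\subset W(\xi)$ and $\delta_i=\gamma_\xi$.

By Rouché's theorem, every point near $\xi$ therefore lies on some $W(\eta)\subset K^+$. This is impossible, since $\xi$ is a limit of escaping points. The claim follows.

### Step 3: the contradiction

This step is a variant of [BLS1, Lemma 6.4]. Put $f=\gamma_\xi-\delta$ and $\epsilon_i=\delta_i-\delta$. The function $f$ vanishes at $Y_0$ to a finite order $k\ge2$. The functions $\epsilon_i$ have no zeros and tend uniformly to zero.

By Hurwitz's theorem, $f-\epsilon_i$ has $k$ zeros near $Y_0$, counted with multiplicity. By Step 2, they all coincide at one point $Y_i$, and $Y_i\to Y_0$. Hence
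$$f(Y_i)=\epsilon_i(Y_i)\ne0,\qquad f'(Y_i)=\epsilon_i'(Y_i).$$
The Schwarz–Pick lemma for maps into the punctured unit disc gives
$$|\epsilon_i'(Y_i)|\le\mathrm{const}\cdot|\epsilon_i(Y_i)|\log\frac1{|\epsilon_i(Y_i)|}.$$
Put $t_i=|Y_i-Y_0|>0$. We obtain $t_i^{k-1}\le\mathrm{const}\cdot t_i^k\log(1/t_i)$, which is false as $t_i\to0$. This proves Theorem B. ∎
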